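\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Sh}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\Loc}{\mathcal O}

\begin{document}
\title[Periodic shapes and rational Catalan numbers]
{Operators on periodic shapes and positivity of the rational
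$q$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two conjectures on the coefficients of the rational
$q$-Catalan numbers $\Cat(a,b)$.

We prove Armstrong's conjecture that $\Cat(a,c)-\Cat(a,b)$ has
non-negative coefficients whenever $b<c$ are prime to $a$.
A finer conjecture of Johnson and Armstrong, known for $a\leq 20$,
asks for a periodic statistic on the root lattice whose generating
functions are the $\Cat(a,b)$. We prove it for all $a$ with at most
one odd prime divisor. For arbitrary $a$, we prove it when $b$ stays
in one residue class modulo the radical of $a$, using Macdonald
operators on periodic shapes at a root of unity.
\end{abstract}
\maketitle

\section{Introduction}

The Gaussian polynomials count Young diagrams in a rectangle.
It is therefore obvious that their coefficients are non-negative and
grow with the rectangle. For coprime positive integers $a$ and $b$,
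the \emph{rational $q$-Catalan number}
\[
\Cat(a,b)=\frac1{[a+b]}\qbin{a+b}{a}=\frac1{[a]}\qbin{a-1+b}{a-1}
\]
is also a polynomial with non-negative coefficients \cite{Ha},
but the division by $[a]$ hides both properties.
A combinatorial formula follows from the rational shuffle theorem
\cite{Me}. Its statistic, however, changes with $b$.

The aim of this paper is to compare the polynomials $\Cat(a,b)$
for fixed $a$ and varying $b$. Armstrong \cite{Ar} conjectured that
\begin{equation}\label{eq;mono}
\Cat(a,c)-\Cat(a,b)\in\N[q]\qquad
\text{if }b<c\text{ are prime to }a .
\end{equation}
Following Johnson \cite{Jo}, he also made a stronger conjecture.
The integer $\Cat(a,b)|_{q=1}$ counts the points of the root lattice
of type $A_{a-1}$ in the $b$-th dilate of the fundamental alcove.
The conjecture is that a single periodic function on this lattice,
called a \emph{Johnson statistic}, has generating function $\Cat(a,b)$
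on the $b$-th dilate for every $b$ prime to $a$.
Such statistics were obtained in \cite{Ar} for $a\leq 20$.

We prove \eqref{eq;mono} for all $a,b,c$ (Theorem~\ref{th;mono}).
We prove that Johnson statistics exist whenever $a$ has at most one
odd prime divisor (Theorem~\ref{th;johnson}).
For arbitrary $a$, we prove that each residue class of $b$ modulo
the radical of $a$ admits such a statistic (Theorem~\ref{th;class}).
We do not prove the stronger conjecture in full. The first value
of $a$ which remains open is $21$.

Our starting point is the construction of Suzuki and Vazirani
\cite{SV}. They replace Young diagrams by periodic ones, and let the
double affine Hecke algebra act on the span of the standard tableaux
by rational expressions in the contents. Contents which must be
compared never coincide, and a coefficient vanishes when a move
would destroy standardness. We use the spherical form of this
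construction, in which Macdonald operators add boxes to a periodic
shape. When the parameters are roots of unity, more coefficients
vanish and the dilated alcove is cut into slices. These are the slices
which occur in Johnson's problem. On each of them we show, by an
argument in a cyclotomic field, that adding one box is an injective
operator. This makes the division by $[a]$ positive.

Several ingredients come from earlier work.
Macdonald operators were restricted to a dilated alcove in \cite{DV},
and the tableaux of \cite{SV} were extended to roots of unity in
\cite{BCMN}. Deducing inequalities from injective order-raising
operators is the method of \cite{St}. The use of unimodality to divide
by a $q$-integer appears in \cite{An,Ha}, and the freeness of modular
symmetric powers goes back to \cite{AF}.
The proof of \eqref{eq;mono} relies on the $\mathfrak{sl}_2$-symmetry
of the finite dimensional modules of the rational Cherednik algebra
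\cite{BEG}. These modules come from the rational degeneration of the
modules on periodic tableaux; see \cite{Su}.

The paper is organized as follows.
Section~\ref{sec;review} recalls the two unimodality theorems that we
need, and reduces the existence of Johnson statistics to a statement
on slices of a box, as in \cite{Ar}.

Section~\ref{sec;shapes} deals with periodic shapes.
We define them and their contents in Section~\ref{ss;shapes},
construct the operators in Sections~\ref{ss;operators}
and~\ref{ss;root}, and prove the injectivity in
Section~\ref{ss;injective}.

The conjectures are treated in Section~\ref{sec;positivity}.
Section~\ref{ss;class} applies the preceding section to residue
classes. Sections~\ref{ss;modular} and~\ref{ss;johnson} pass between
different classes by means of derivations in positive characteristic.
The inequality \eqref{eq;mono} is proved in Section~\ref{ss;mono},
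which depends only on Section~\ref{ss;catalan}.

\section{Rational Catalan numbers and lattice points}\label{sec;review}

We put $\N=\Z_{\geq0}$, and write $[i,j]=\{i,i+1,\dots,j\}$.
We use the notation
\[
[n]_w=1+w+\dots+w^{n-1},\qquad [n]=[n]_q,
\]
and $\qbin nk$ denotes the Gaussian polynomial in $q$.
We fix $a\in\Z_{\geq2}$, and let $\rad(a)$ be the product of its
distinct prime divisors.

\subsection{Rational Catalan numbers}\label{ss;catalan}

For $x=(x_1,\dots,x_{a-1})\in\Z^{a-1}$, put
\[
|x|=\sum_{i=1}^{a-1}x_i,\qquad T(x)=\sum_{i=1}^{a-1}i\,x_i .
\]
For $b\in\N$, put $\Delta_b=\{x\in\N^{a-1}\mid |x|\leq b\}$ and
\[
G_b=\sum_{x\in\Delta_b}q^{T(x)}=\qbin{a-1+b}{a-1}.
\]
Then $\Cat(a,b)=G_b/[a]$ for $b$ prime to $a$, and
\begin{equation}\label{eq;layer}
G_k-G_{k-1}=q^k\qbin{a-2+k}{a-2}\qquad(k\geq1).
\end{equation}

The following two facts are known.

\begin{theorem}[Sylvester; see \cite{St}]\label{th;sylvester}
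The coefficients of $\qbin nk$ are symmetric and unimodal,
with center $k(n-k)/2$.
\end{theorem}

\begin{theorem}[\cite{BEG}]\label{th;BEG}
Let $b\geq1$ be prime to $a$, and put $N=(a-1)(b-1)$.
Then $q^{-N/2}\Cat(a,b)$ is the trace of $q^h$ on a finite dimensional
$\mathfrak{sl}_2$-module, where $h$ is the standard Cartan element.
\end{theorem}

The module in Theorem~\ref{th;BEG} is the space of
$\mathfrak S_a$-invariants in the finite dimensional irreducible module
of the rational Cherednik algebra of $\mathfrak S_a$ with parameter
$b/a$. Writing $\Cat(a,b)=\sum_{n\in\Z}C_b(n)q^n$, we obtain
\begin{equation}\label{eq;parity}
C_b(n)=C_b(N-n)\ \ (n\in\Z),\qquad
C_b(n)\geq C_b(n-2)\ \ (n\leq N/2).
\end{equation}

\subsection{Johnson statistics}

We regard $\Z^{a-1}$ as the weight lattice of type $A_{a-1}$.
The root lattice is then
\[
R=\{x\in\Z^{a-1}\mid T(x)\equiv0\bmod a\}.
\]

\begin{definition}
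Let $\B\subset\Z$ be a non-empty union of residue classes modulo $a$,
all of which are prime to $a$.
A function $J:R\to\Z$ is called a \emph{Johnson statistic for $\B$}
if it satisfies the following conditions.

\smallskip\noindent
(J1) $J(x+ay)=J(x)+aT(y)$ for all $x\in R$ and $y\in\Z^{a-1}$.

\smallskip\noindent
(J2) $\sum_{x\in R\cap\Delta_b}q^{J(x)}=\Cat(a,b)$
for all positive $b\in\B$.

\smallskip\noindent
When $\B$ consists of all integers prime to $a$, we simply call $J$
a \emph{Johnson statistic}.
\end{definition}

For $m\in\Z_{\geq1}$ and $c\in\Z$, put
\[
F^m_c(q)=\sum_{x\in[0,m-1]^{a-1},\ |x|\leq c}q^{T(x)},\qquad
S^m_c(q)=F^m_c(q)-F^m_{c-m}(q).
\]
Both vanish for $c<0$. We have
\begin{equation}\label{eq;gf}
\sum_cF^m_cz^c=\frac1{1-z}\prod_{i=1}^{a-1}[m]_{zq^i},\qquad
\sum_cS^m_cz^c=\prod_{i=0}^{a-1}[m]_{zq^i}.
\end{equation}

The next reduction is essentially that of \cite{Ar}.

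\begin{proposition}\label{pr;reduction}
Suppose that $F^a_c-F^a_{c'}\in[a]\cdot\N[q]$ for all $c'<c$ in $\B$.
Then there exists a Johnson statistic for $\B$.
\end{proposition}

\begin{proof}
Put $E=[0,a-1]^{a-1}$. This box is the disjoint union of the slices
$E_{c',c}=\{x\in E\mid c'<|x|\leq c\}$, where $c'<c$ run over the pairs
of consecutive elements of $\B$.

For such a pair, write $F^a_c-F^a_{c'}=[a]\,g$ with $g\in\N[q]$.
Since $[a]\,g\equiv g(1)[a]$ modulo $q^a-1$, the set $E_{c',c}\cap R$
has exactly $g(1)$ elements. Choose $J$ on this set so that its
generating function is $g$. Every element of $R$ is uniquely
$x+ay$ with $x\in E\cap R$ and $y\in\Z^{a-1}$, so $J$ extends uniquely
to a function satisfying (J1).

For $x\in E$, we have $x+ay\in\Delta_b$ if and only if $y\in\N^{a-1}$
and $|x|\leq b-a|y|$. Hence
\begin{equation}\label{eq;cosets}
G_b=\sum_{y\in\N^{a-1}}q^{aT(y)}F^a_{b-a|y|}.
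\end{equation}
If $b\in\B$, then $b-a|y|\in\B$, and in the same way we get
\[
\sum_{x\in R\cap\Delta_b}q^{J(x)}
=\sum_{y\in\N^{a-1}}q^{aT(y)}\frac{F^a_{b-a|y|}}{[a]}=\frac{G_b}{[a]}.
\qedhere
\]
\end{proof}

\begin{example}
Let $a=3$. The non-empty slices give
\[
F^3_1=[3],\qquad F^3_2-F^3_1=q^2[3],\qquad F^3_4-F^3_2=q^4[3].
\]
The points of $R$ in the box are $(0,0)$, $(1,1)$ and $(2,2)$,
and $J$ takes the values $0$, $2$ and $4$ on them.
\end{example}

The following lemma replaces the box by two smaller ones.

\begin{lemma}\label{lem;digits}
Let $m$ divide $a$, and let $c'<c$ be congruent modulo $m$. Then
\[
F^a_c-F^a_{c'}=\sum_{j\equiv c\bmod m}S^m_j(q)
\Bigl(F^{a/m}_{(c-j)/m}(q^m)-F^{a/m}_{(c'-j)/m}(q^m)\Bigr),
\]
and each difference in parentheses belongs to $\N[q]$.
\end{lemma}

\begin{proof}
Substitute $[a]_w=[m]_w[a/m]_{w^m}$ and $(1-z)^{-1}=[m]_z(1-z^m)^{-1}$
into \eqref{eq;gf}, and compare the coefficients of $z^c$ and $z^{c'}$.
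The last assertion is clear from the definition.
\end{proof}

\section{Periodic shapes and operators on them}\label{sec;shapes}

In this section, $c$ is a positive integer prime to $a$,
and $m=\rad(a)$.

\subsection{Periodic shapes and their contents}\label{ss;shapes}

We extend each $\lambda\in\Z^a$ to a sequence $(\lambda_i)_{i\in\Z}$
by the rule $\lambda_{i+a}=\lambda_i-c$. Put
\[
|\lambda|=\lambda_1+\dots+\lambda_a,\qquad
d_i(\lambda)=\lambda_i-\lambda_{i+1}.
\]
The \emph{steps} $d_i(\lambda)$ depend only on $i$ modulo $a$,
and their sum over a period is $c$.

\begin{definition}
We call $\lambda\in\Z^a$ a \emph{periodic shape} if
$d_i(\lambda)\geq0$ for all $i$. It is \emph{restricted} if moreover
$d_i(\lambda)<m$ for all $i$.
\end{definition}

Let $\Sh$ be the set of periodic shapes, and $\Sh^m$ the subset of
restricted ones. If $\mu,\lambda\in\Sh$ and $\mu_i\leq\lambda_i$ for
all $i$, then $\{(i,j)\mid\mu_i<j\leq\lambda_i\}$ is a periodic skew
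diagram of period $(a,-c)$ in the sense of \cite{SV}.

\begin{lemma}\label{lem;count}
We have
\[
\sum_{\lambda\in\Sh^m,\ \lambda_a\geq0}q^{|\lambda|}
=\frac{S^m_c}{1-q^a}.
\]
\end{lemma}

\begin{proof}
An element $\lambda$ is determined by $\lambda_a$ and
$x=(d_1(\lambda),\dots,d_{a-1}(\lambda))$. We have
$|\lambda|=T(x)+a\lambda_a$ and $d_a(\lambda)=c-|x|$. Thus
$\lambda\in\Sh^m$ if and only if $x\in[0,m-1]^{a-1}$ and
$c-m<|x|\leq c$.
\end{proof}

Let $s$ be an indeterminate, and put $\xi=s^a$ and $t=s^{-c}$.
For $\lambda\in\Z^a$, we call $a\lambda_i+ci$ the \emph{content} of the
$i$-th row, and put
\[
y_i(\lambda)=s^{a\lambda_i+ci}=\xi^{\lambda_i}t^{-i}.
\]
This depends only on $i$ modulo $a$.
Fix a primitive $am$-th root of unity $\zeta\in\C$, and let
$\Loc\subset\C(s)$ be the ring of rational functions regular at
$s=\zeta$. At $s=\zeta$, the parameters $\xi$ and $t$ become roots of
unity of orders $m$ and $am$ respectively.

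\begin{lemma}\label{lem;content}
Let $\lambda\in\Z^a$ and $y_i=y_i(\lambda)$.

\smallskip\noindent
{\rm(i)} If $i\not\equiv j\bmod a$, then $1-\xi^ky_i/y_j$ is a unit of
$\Loc$ for all $k\in\Z$.

\smallskip\noindent
{\rm(ii)} $ty_i/y_{i-1}=\xi^{-d_{i-1}(\lambda)}$ for all $i$.
\end{lemma}

\begin{proof}
The exponent of $s$ in $\xi^ky_i/y_j$ is congruent to $c(i-j)$ modulo
$a$, so it is not divisible by $a$. This proves (i), and (ii) is
immediate.
\end{proof}

\subsection{Macdonald operators}\label{ss;operators}

For the moment, let $y_1,\dots,y_a,\xi,t$ be independent variables.
For $\mu\in\N^a$, let $\tau^\mu$ be the operator substituting
$\xi^{\mu_i}y_i$ for $y_i$. For $I\subseteq[1,a]$, let
$\epsilon_I\in\N^a$ be its indicator vector. Put
\begin{align*}
A_I(y)&=t^{\binom{\sharp I}2}
\prod_{i\in I,\ j\notin I}\frac{ty_i-y_j}{y_i-y_j},\\
B_\mu(y)&=\prod_{i<j}\frac{\xi^{\mu_i}y_i-\xi^{\mu_j}y_j}{y_i-y_j}
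\prod_{i,j}\frac{(ty_i/y_j;\xi)_{\mu_i}}{(\xi y_i/y_j;\xi)_{\mu_i}},
\end{align*}
where $(w;\xi)_k=(1-w)(1-\xi w)\cdots(1-\xi^{k-1}w)$.
We quote the following result.

\begin{theorem}[{\cite[Section 5]{NS}}]\label{th;NS}
The operators
\[
\mathcal D_r=\sum_{\sharp I=r}A_I(y)\tau^{\epsilon_I}\quad(r\in[0,a]),
\qquad
\mathcal H_l=\sum_{|\mu|=l}B_\mu(y)\tau^\mu\quad(l\in\N)
\]
commute with one another. The series
$\mathcal D(u)=\sum_r(-u)^r\mathcal D_r$ and
$\mathcal H(u)=\sum_lu^l\mathcal H_l$ satisfy
\[
\mathcal D(u)\mathcal H(u)=\mathcal D(tu)\mathcal H(\xi u).
\]
\end{theorem}

Return to $\xi=s^a$ and $t=s^{-c}$. On the $\C(s)$-vector space with
basis $\{v_\lambda\}_{\lambda\in\Z^a}$, define
\begin{equation}\label{eq;action}
D_rv_\lambda=\sum_{\sharp I=r}A_I(y(\lambda))\,v_{\lambda+\epsilon_I},
\qquad
H_lv_\lambda=\sum_{|\mu|=l}B_\mu(y(\lambda))\,v_{\lambda+\mu}.
\end{equation}
By Lemma~\ref{lem;content}(i), no denominator vanishes in $\C(s)$.
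Passing from a difference operator to the corresponding operator
\eqref{eq;action} reverses products, which is harmless for commuting
operators. Therefore the $D_r$ commute, and their generating series
satisfy
\begin{equation}\label{eq;wronski}
D(u)H(u)=D(tu)H(\xi u).
\end{equation}

\begin{lemma}\label{lem;walls}
Let $\lambda\in\Sh$, and read the indices modulo $a$.

\smallskip\noindent
{\rm(i)} We have $A_I(y(\lambda))\in\Loc$. Suppose that $i\in I$ and
$i-1\notin I$. If $d_{i-1}(\lambda)=0$, then $A_I(y(\lambda))=0$.
If $d_{i-1}(\lambda)=m$, then $A_I(y(\lambda))$ vanishes at $s=\zeta$.

\smallskip\noindent
{\rm(ii)} If $B_\mu(y(\lambda))\neq0$, then
$\mu_i\leq d_{i-1}(\lambda)$ for all $i$, and $\lambda+\mu\in\Sh$.

\smallskip\noindent
{\rm(iii)} If $\lambda\in\Sh^m$, then $B_\mu(y(\lambda))\in\Loc$
for all $\mu$.
\end{lemma}

\begin{proof}
(i) The denominators are units by Lemma~\ref{lem;content}(i).
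By Lemma~\ref{lem;content}(ii), the numerator has the factor
$ty_i-y_{i-1}=y_{i-1}(\xi^{-d_{i-1}(\lambda)}-1)$.

(ii) The numerator has the factor
$(\xi^{-d_{i-1}(\lambda)};\xi)_{\mu_i}$, which is zero if
$\mu_i>d_{i-1}(\lambda)$. If $\mu_i\leq d_{i-1}(\lambda)$, then
$\lambda_i+\mu_i\leq\lambda_{i-1}\leq\lambda_{i-1}+\mu_{i-1}$.

(iii) By (ii), we may assume that $\mu_i<m$ for all $i$.
Then the denominators $(\xi;\xi)_{\mu_i}$ are units of $\Loc$.
The other denominators are units by Lemma~\ref{lem;content}(i).
\end{proof}

\subsection{The module at a root of unity}\label{ss;root}

Adding $\epsilon_I$ lowers a step by at most one, and it lowers
$d_{i-1}$ exactly when $i\in I$ and $i-1\notin I$.
So Lemma~\ref{lem;walls}(i) shows that the $D_r$ preserve
$\bigoplus_{\lambda\in\Sh}\Loc v_\lambda$.
Setting $s=\zeta$, we obtain commuting operators on
$W=\bigoplus_{\lambda\in\Sh}\C v_\lambda$.

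By the same lemma, a step which is at least $m$ remains so under these
operators. Hence they preserve the span $W'$ of the $v_\lambda$ with
$\lambda\notin\Sh^m$, and act on
\[
M=W/W'=\bigoplus_{\lambda\in\Sh^m}\C v_\lambda .
\]
From now on, $\xi$ and $t$ denote their values at $s=\zeta$.

\begin{proposition}\label{pr;norm}
The following holds on $M$:
\[
\prod_{j=0}^{m-1}D(\xi^ju)=\prod_{j=0}^{m-1}D(t\xi^ju).
\]
\end{proposition}

\begin{proof}
Let $\lambda\in\Sh^m$. By Lemma~\ref{lem;walls}(ii) and (iii), the
vector $H_lv_\lambda$ has a value in $W$ at $s=\zeta$. Let
$\bar H_lv_\lambda$ be the image of this value in $M$. This defines
linear operators $\bar H_l$ on $M$, with $\bar H_0=1$.

Apply \eqref{eq;wronski} to $v_\lambda$ and set $s=\zeta$.
Since the $D_r$ preserve $W'$, we get
$D(u)\bar H(u)=D(tu)\bar H(\xi u)$ on $M$.
The series $D(u)$ and $\bar H(u)$ have constant term $1$, so they are
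invertible in $\operatorname{End}(M)[[u]]$. Thus
$\bar H(u)=D(u)^{-1}D(tu)\bar H(\xi u)$.
Iterating this relation $m$ times and using $\xi^m=1$, we obtain
\[
\bar H(u)=\Bigl(\prod_{j=0}^{m-1}D(\xi^ju)^{-1}D(t\xi^ju)\Bigr)\bar H(u).
\]
Now cancel $\bar H(u)$, and use the commutativity of the $D_r$.
\end{proof}

\subsection{Adding a box}\label{ss;injective}

\begin{theorem}\label{th;injective}
The operator $D_1$ is injective on $M$.
\end{theorem}

\begin{proof}
(\emph{Step 1}) We have
$D_av_\lambda=t^{\binom a2}v_{\lambda+(1,\dots,1)}$.
Hence $M$ is a free module of finite rank over $\C[D_a^{\pm1}]$,
and $D_1$ is an endomorphism of this module. To prove that its
determinant is non-zero, it is enough to show that $D_1$ is invertible
on the finite dimensional space $\bar M=M/(D_a-1)M$.

Suppose that it is not. Then the commuting operators $D_r$ have a
common eigenvector in $\bar M$ which is killed by $D_1$.
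Write the eigenvalue of $D(u)$ as $\prod_{i=1}^a(1-z_iu)$. We have
\begin{equation}\label{eq;zero}
z_1+\dots+z_a=0,\qquad z_1\cdots z_a=1.
\end{equation}

\smallskip\noindent
(\emph{Step 2}) Since $\xi$ has order $m$, Proposition~\ref{pr;norm}
says that the polynomial $\prod_i(1-z_i^mw)$ is unchanged when $w$ is
replaced by $t^mw$. As $t^m$ has order $a$, this polynomial equals
$1-\gamma w^a$, and $\gamma\neq0$ by \eqref{eq;zero}.
So the $z_i^m$ are the $a$ distinct $a$-th roots of $\gamma$.
After renumbering, we may write
\[
z_i=z_1\,\omega_i\,\zeta^{i-1}\qquad(i\in[1,a]),
\]
where each $\omega_i$ is an $m$-th root of unity.

\smallskip\noindent
(\emph{Step 3}) The $\omega_i$ are non-zero elements of $\Q(\zeta^a)$.
Every prime divisor of $a$ divides $m$, and therefore
\[
[\Q(\zeta):\Q(\zeta^a)]=\varphi(am)/\varphi(m)=a,
\]
where $\varphi$ is Euler's function. It follows that
$1,\zeta,\dots,\zeta^{a-1}$ are linearly independent over
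$\Q(\zeta^a)$. Hence $z_1+\dots+z_a\neq0$, which contradicts
\eqref{eq;zero}.
\end{proof}

\begin{corollary}\label{cor;thick}
We have $S^m_c\in[a]\cdot\N[q]$.
\end{corollary}

\begin{proof}
Grade $M$ by $\deg v_\lambda=|\lambda|$. The components $M_n$ are
finite dimensional, and $\dim M_{n+a}=\dim M_n$.
So the injections $D_1:M_n\to M_{n+1}$ are bijections.

Let $M^+$ be the span of the $v_\lambda$ with $\lambda_a\geq0$.
It is stable under $D_1$, and coincides with $M$ in large degrees.
Hence $M^+/D_1M^+$ is finite dimensional. By Lemma~\ref{lem;count}
and Theorem~\ref{th;injective}, its Hilbert series is
$(1-q)S^m_c/(1-q^a)=S^m_c/[a]$.
\end{proof}

\begin{example}
Let $a=m=3$ and $c=4$. The restricted shapes with $\lambda_3=0$ are
\[
(2,0,0),\ (2,1,0),\ (2,2,0),\ (3,1,0),\ (3,2,0),\ (4,2,0).
\]
We get $S^3_4=q^2+q^3+2q^4+q^5+q^6=[3](q^2+q^4)$.
\end{example}

\section{Positivity of the rational Catalan numbers}
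\label{sec;positivity}

\subsection{Residue classes}\label{ss;class}

\begin{theorem}\label{th;class}
Let $a\in\Z_{\geq2}$, and let $\B$ be a residue class modulo $\rad(a)$
consisting of integers prime to $a$.
Then there exists a Johnson statistic for $\B$.
\end{theorem}

\begin{proof}
Let $c'<c$ belong to $\B$, and apply Lemma~\ref{lem;digits} with
$m=\rad(a)$. Each index $j$ in the sum is prime to $a$, and $S^m_j=0$
for $j<0$. Hence $F^a_c-F^a_{c'}\in[a]\cdot\N[q]$ by
Corollary~\ref{cor;thick}, and Proposition~\ref{pr;reduction} applies.
\end{proof}

In particular, the rational $q$-Catalan numbers satisfy an analogue of
the non-negativity of the numerator of an Ehrhart series.

\begin{corollary}
Let $b\in[1,a-1]$ be prime to $a$. Then
\[
\prod_{i=0}^{a-1}(1-zq^{ai})\sum_{k\geq0}\Cat(a,b+ak)z^k\in\N[z,q].
\]
\end{corollary}

\begin{proof}
By \eqref{eq;cosets}, the left hand side equals
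$\sum_{k\geq0}z^k(F^a_{b+ak}-F^a_{b+ak-a})/[a]$.
This sum is finite, and its coefficients are non-negative by the
preceding proof.
\end{proof}

\subsection{Derivations in positive characteristic}\label{ss;modular}

Let $p$ be a prime, let $P_1,\dots,P_r$ be powers of $p$, and let
$k_1,\dots,k_r\in\Z_{\geq1}$. Consider the graded Hopf algebra
\[
U=\F_p[\partial_1,\dots,\partial_r]/
(\partial_1^{P_1},\dots,\partial_r^{P_r}),\qquad
\deg\partial_i=-k_i,
\]
in which the $\partial_i$ are primitive. All $U$-modules below are
graded and finite dimensional.

The algebra $U$ is local and self-injective. Hence a module is free
if and only if it is projective, if and only if it is injective.
In particular, the cokernel of an injection between free modules is
free. The tensor product of a free module with any module is free.
Finally, the Hilbert series of a free module concentrated in
non-negative degrees belongs to $\prod_i[P_i]_{q^{k_i}}\cdot\N[q]$.

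\begin{lemma}[cf.\ \cite{AF}]\label{lem;free}
Let $V$ be a free $U$-module, and let $j\in\Z_{\geq1}$ be prime to $p$.
Then $\operatorname{Sym}^jV$ and $\bigwedge^jV$ are free.
\end{lemma}

\begin{proof}
The comultiplication and multiplication maps
\[
\operatorname{Sym}^jV\to V\otimes\operatorname{Sym}^{j-1}V
\to\operatorname{Sym}^jV
\]
are $U$-linear, and their composite is multiplication by $j$.
So $\operatorname{Sym}^jV$ is a direct summand of a free module.
The same argument applies to $\bigwedge^jV$.
\end{proof}

\begin{proposition}\label{pr;thin}
Let $P$ be a power of $p$ dividing $a$, and let $m$ be a positive
multiple of $p$. If $c'<c$ are integers prime to $p$, then
\[
F^m_c-F^m_{c'}\in[P]\cdot\N[q].
\]
\end{proposition}

\begin{proof}
Take $U=\F_p[\partial]/(\partial^P)$ with $\deg\partial=-1$.
Let $V$ have a basis $u_0,\dots,u_{a-1}$ with $\deg u_i=i$, and put
\[
\partial u_i=\begin{cases}u_{i-1}&\text{if }P\nmid i,\\
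0&\text{if }P\mid i.\end{cases}
\]
Then $V$ is free, and $\partial$ acts on $\operatorname{Sym}V$ as a
derivation. It kills $u_0$, and it kills each $u_i^m$ because $p$
divides $m$.

Let $Q_c$ be the component of polynomial degree $c$ of
$\operatorname{Sym}V/(u_1^m,\dots,u_{a-1}^m)$, which is zero for $c<0$.
It is a $U$-module with Hilbert series $F^m_c$.
The Koszul complex of the regular sequence $u_1^m,\dots,u_{a-1}^m$
gives a finite $U$-linear resolution of $Q_c$. Its terms are direct
sums of shifts of the modules $\operatorname{Sym}^{c-jm}V$.
These are free by Lemma~\ref{lem;free}, since $c-jm$ is prime to $p$.
Taking cokernels successively, we see that $Q_c$ is free.
The same holds for $Q_{c'}$.

Multiplication by $u_0^{c-c'}$ is a $U$-linear injection
$Q_{c'}\to Q_c$ of degree zero. Its cokernel is free, and has Hilbert
series $F^m_c-F^m_{c'}$.
\end{proof}

\begin{lemma}\label{lem;exterior}
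Let $a=2^kP$ with $k\geq1$, and let $j$ be odd. Then
\[
S^2_j\in[2]\,[2^{k-1}]_{q^{2P}}\cdot\N[q].
\]
\end{lemma}

\begin{proof}
Take $U=\F_2[\partial_1,\partial_2]/(\partial_1^2,\partial_2^{2^{k-1}})$
with $\deg\partial_1=-1$ and $\deg\partial_2=-2P$. Since
\begin{equation}\label{eq;factor}
[a]=[2]\,[P]_{q^2}\,[2^{k-1}]_{q^{2P}},
\end{equation}
there is a free $U$-module $V$ with Hilbert series $[a]$.
By \eqref{eq;gf}, the Hilbert series of $\bigwedge^jV$ is $S^2_j$.
Now use Lemma~\ref{lem;free}.
\end{proof}

\subsection{Existence of Johnson statistics}\label{ss;johnson}

\begin{theorem}\label{th;johnson}
Suppose that $a\in\Z_{\geq2}$ has at most one odd prime divisor.
Then there exists a Johnson statistic.
\end{theorem}

\begin{proof}
Let $c'<c$ be prime to $a$. By Proposition~\ref{pr;reduction},
it is enough to show that $F^a_c-F^a_{c'}\in[a]\cdot\N[q]$.
If $a$ is a prime power, this is Proposition~\ref{pr;thin} with $P=m=a$.

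Suppose that $a=2^kP$, where $k\geq1$ and $P>1$ is a power of an odd
prime $p$. Then $c$ and $c'$ are odd, and Lemma~\ref{lem;digits} with
$m=2$ gives
\[
F^a_c-F^a_{c'}=\sum_{j\text{ odd},\ 0<j<a}S^2_j(q)\,K_j(q^2),\qquad
K_j=F^{a/2}_{(c-j)/2}-F^{a/2}_{(c'-j)/2}\in\N[q].
\]
We show that each term belongs to $[a]\cdot\N[q]$.

\smallskip\noindent
Case (i): Suppose that $p\nmid j$. Then $j$ is prime to $a$.
By \eqref{eq;gf} and the $q$-binomial theorem,
\[
S^2_j=q^{\binom j2}\qbin aj=[a]\,q^{\binom j2}\Cat(j,a-j)
\in[a]\cdot\N[q].
\]

\smallskip\noindent
Case (ii): Suppose that $p\mid j$. Then $(c-j)/2$ and $(c'-j)/2$ are
prime to $p$, while $p$ divides $a/2$. Proposition~\ref{pr;thin} gives
$K_j(q^2)\in[P]_{q^2}\cdot\N[q]$. By Lemma~\ref{lem;exterior} and
\eqref{eq;factor}, the product $S^2_j(q)K_j(q^2)$ belongs to
$[a]\cdot\N[q]$.
\end{proof}

\subsection{Monotonicity}\label{ss;mono}

It remains to prove \eqref{eq;mono}. Here $a\in\Z_{\geq2}$ is
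arbitrary, and $b<c$ are positive integers prime to $a$.
We first compare the coefficients in low degrees.

\begin{lemma}\label{lem;low}
We have $C_c(n)\geq C_b(n)$ for all $n\leq(a-1)c/2$.
\end{lemma}

\begin{proof}
For $k\in\N$, write $(1-q)G_k=\sum_{n\in\Z}\delta_k(n)q^n$.
For $k$ prime to $a$, we have $\Cat(a,k)=(1-q)G_k/(1-q^a)$, and so
\[
C_k(n)=\sum_{i\geq0}\delta_k(n-ia).
\]
Hence it is enough to prove that $\delta_c(n)\geq\delta_b(n)$ for all
$n\leq(a-1)c/2$.

First, let $n\leq(a-1)b/2$. For $k\in[b+1,c]$, the polynomial
$G_k-G_{k-1}$ is symmetric and unimodal with center $ak/2$,
by \eqref{eq;layer} and Theorem~\ref{th;sylvester}.
As $n\leq ak/2$, we get $\delta_k(n)\geq\delta_{k-1}(n)$.
Summing over $k$ gives the claim.

Next, let $(a-1)b/2<n\leq(a-1)c/2$. The polynomials $G_b$ and $G_c$
are symmetric and unimodal with centers $(a-1)b/2$ and $(a-1)c/2$.
Hence $\delta_b(n)\leq0\leq\delta_c(n)$.
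\end{proof}

\begin{theorem}\label{th;mono}
Let $a\in\Z_{\geq2}$, and let $b<c$ be positive integers prime to $a$.
Then
\[
\Cat(a,c)-q^j\Cat(a,b)\in\N[q]
\]
for every even $j\in[0,(a-1)(c-b)]$.
In particular, Armstrong's conjecture \eqref{eq;mono} is true.
\end{theorem}

\begin{proof}
Put $N=(a-1)(c-1)$ and $L=(a-1)(c-b)$, so that $\Cat(a,b)$ has degree
$N-L$. The integer $L$ is even, because $b$ and $c$ are both odd when
$a$ is even.

Let $n\leq N/2$. By \eqref{eq;parity} and Lemma~\ref{lem;low},
\begin{equation}\label{eq;half}
C_c(n)\geq C_c(n-j)\geq C_b(n-j)\qquad\text{for all even }j\geq0.
\end{equation}

Let $n>N/2$, and let $j\in[0,L]$ be even.
Then $L-j$ is even and non-negative, so \eqref{eq;half} applies to
$N-n$ and $L-j$. Using the symmetry in \eqref{eq;parity} twice,
we obtain
\[
C_c(n)=C_c(N-n)\geq C_b(N-n-L+j)=C_b(n-j).
\]
Thus $C_c(n)\geq C_b(n-j)$ for all $n$.
\end{proof}

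\begin{remark}
The parity condition cannot be dropped.
The statement fails for $j=1$, since $C_c(1)=0$ and $C_b(0)=1$.
\end{remark}

\begin{remark}
Suppose that $a$ has two distinct odd prime divisors, and let $c'<c$
be prime to $a$. Proposition~\ref{pr;thin} shows that
$F^a_c-F^a_{c'}\in[P]\cdot\N[q]$ for each prime power $P$ dividing $a$.
The arguments come from different characteristics, and we do not know
how to combine them. For such $a$, we have proved the stronger
statement $F^a_c-F^a_{c'}\in[a]\cdot\N[q]$ only when
$c\equiv c'\bmod\rad(a)$.
\end{remark}

\begin{thebibliography}{BCMN}

\bibitem[AF]{AF} G. Almkvist and R. Fossum,
\emph{Decomposition of exterior and symmetric powers of indecomposable
$\Z/p\Z$-modules in characteristic $p$ and relations to invariants},
Lecture Notes in Math. \textbf{641}, Springer, 1978, 1--111.

\bibitem[An]{An} G. E. Andrews,
\emph{The Friedman--Joichi--Stanton monotonicity conjecture at primes},
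in: Unusual Applications of Number Theory, DIMACS Ser. \textbf{64},
Amer. Math. Soc., 2004, 9--15.

\bibitem[Ar]{Ar} D. Armstrong,
\emph{Lattice points and rational $q$-Catalan numbers},
arXiv:2403.06318.

\bibitem[BEG]{BEG} Yu. Berest, P. Etingof and V. Ginzburg,
\emph{Finite-dimensional representations of rational Cherednik
algebras}, Int. Math. Res. Not. (2003), no.~19, 1053--1088.

\bibitem[BCMN]{BCMN} L. Bittmann, A. Chandler, A. Mellit and C. Novarini,
\emph{Type $A$ DAHA and doubly periodic tableaux},
Adv. Math. \textbf{416} (2023).

\bibitem[DV]{DV} J. F. van Diejen and L. Vinet,
\emph{The quantum dynamics of the compactified trigonometric
Ruijsenaars--Schneider model},
Comm. Math. Phys. \textbf{197} (1998), 33--74.

\bibitem[Ha]{Ha} M. Haiman,
\emph{Conjectures on the quotient ring by diagonal invariants},
J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[Jo]{Jo} P. Johnson,
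\emph{Lattice points and simultaneous core partitions},
Electron. J. Combin. \textbf{25} (2018), no.~3, Paper 3.47.

\bibitem[Me]{Me} A. Mellit,
\emph{Toric braids and $(m,n)$-parking functions},
Duke Math. J. \textbf{170} (2021), 4123--4169.

\bibitem[NS]{NS} M. Noumi and A. Sano,
\emph{An infinite family of higher-order difference operators that
commute with Ruijsenaars operators of type $A$},
Lett. Math. Phys. \textbf{111} (2021); arXiv:2012.03135.

\bibitem[St]{St} R. P. Stanley,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner
property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980),
168--184.

\bibitem[Su]{Su} T. Suzuki,
\emph{Cylindrical combinatorics and representations of Cherednik
algebras of type $A$}, arXiv:math/0610029.

\bibitem[SV]{SV} T. Suzuki and M. Vazirani,
\emph{Tableaux on periodic skew diagrams and irreducible representations
of the double affine Hecke algebra of type $A$},
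Int. Math. Res. Not. (2005), no.~27, 1621--1656.

\end{thebibliography}
\end{document}
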